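\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hn}{\mathcal{H}^{N-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Asymptotics of the $W^{1/q,q}$-norm of mollified fields of bounded
$\A$-variation, with an application to singular perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
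\maketitle

\begin{abstract}
Poliakovsky proved for bounded $BV$ functions that
\[
\lim_{\e\to0^+}\frac1{|\ln\e|}\|\eta_\e*u\|^q_{W^{1/q,q}}
=C\int_{J_u}|u^+-u^-|^q\,d\Hn .
\]
We study this formula when $Du$ need not be a measure and only $\A u$ is one,
where $\A$ is a first order operator. For every elliptic $\A$ we find a
necessary and sufficient condition on $u\in B^{1/q}_{q,\infty}$ for its
validity. We deduce that it holds for all $u\in BMO$ of bounded $\A$-variation
if and only if $\A$ is complex elliptic. In particular it holds for bounded
fields of bounded deformation. We also prove it for bounded gradients whose
divergence is a measure. The mollifier is allowed to be a singular measure.
An upper bound for singular perturbation problems follows.
\end{abstract}

\section{Introduction}
For $q>1$, a Borel set $\Omega\subset\R^N$ and $v:\R^N\to\R^d$ write
\[
\|v\|^q_{W^{1/q,q}(\Omega)}:=\int_\Omega\int_\Omega
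\frac{|v(x)-v(y)|^q}{|x-y|^{N+1}}\,dy\,dx .
\]
Figalli and Jerison \cite{FJ} observed that for $q=2$ this quantity, evaluated
on a Gaussian mollification of $\chi_E$ at scale $\e$, is comparable to
$|\ln\e|$ times the perimeter of $E$. Hern\'andez \cite{H} computed the exact
limit for $u\in BV\cap L^\infty$. Poliakovsky \cite{P} treated all $q>1$ and all
kernels $\eta\in W^{1,1}$. With $u_\e(x):=\int u(x+\e z)\,d\eta(z)$, his formula is
\begin{equation}\label{main}
\lim_{\e\to0^+}\frac{\|u_\e\|^q_{W^{1/q,q}(\Omega)}}{|\ln\e|}
=\kappa_N\,|\eta(\R^N)|^q\int_{J_u\cap\Omega^1}|u^+-u^-|^q\,d\Hn ,
\end{equation}
where $\Omega^1$ is the set of points of density one of $\Omega$ and
\[
\kappa_N:=\int_{S^{N-1}}|e_1|\,d\Hn(e)=2\int_{\R^{N-1}}(1+|v|^2)^{-\frac{N+1}2}dv .
\]
He assumed that $u\in BV\cap L^\infty$ and that $\Omega$ is open with
$|Du|(\partial\Omega)=0$. In that case $\Omega^1$ may be replaced by $\Omega$.

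Put $\Delta_hu:=u(\cdot+h)-u$. The Besov space $B^{1/q}_{q,\infty}$ consists of
those $u\in L^q(\R^N,\R^d)$ for which
$[u]_q^q:=\sup_{h\ne0}|h|^{-1}\|\Delta_hu\|_q^q$ is finite. The strongest
version of \eqref{main} known to us is due to Hashash and Poliakovsky:

\begin{theorem}[\cite{HP2}]\label{thHP}
Let $1<q<p<\infty$, $u\in BV\cap B^{1/p}_{p,\infty}$ and $\eta\in W^{1,1}$. Then
\eqref{main} holds for every Borel set $\Omega$ with
$\Hn(J_u\cap\partial\Omega)=0$.
\end{theorem}

Related formulas, with difference quotients or with the Fourier transform, are
proved for $u\in BV\cap L^\infty$ in \cite{P0,BG,ALMO}. All these results
require $Du$ to be a measure. Here we go beyond Theorem \ref{thHP} in the
following directions:
\begin{itemize}
\item The gradient is replaced by a first order elliptic operator, so $u$ need
not belong to $BV$.
\item The conditions on $u\in B^{1/q}_{q,\infty}$ are necessary as well as
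sufficient. This is new for $BV$ too.
\item The kernel may be a singular measure, and jumps on the boundary of a
Lipschitz domain are permitted.
\end{itemize}

Let $\A u=\sum_{j=1}^NA_j\partial_ju$ with constant real $m\times d$ matrices
$A_j$, and let $\A[\xi]:=\sum_j\xi_jA_j$. The operator is \emph{elliptic} if
$\A[\xi]$ is injective for all $\xi\in\R^N\setminus\{0\}$. It is
\emph{$\C$-elliptic} if $\A[\xi]$ is injective on $\C^d$ for all
$\xi\in\C^N\setminus\{0\}$. The space $BV^\A$ consists of those
$u\in L^1(\R^N,\R^d)$ for which $\A u$ is a finite measure. The gradient, the
symmetric gradient and, for $N\ge3$, the trace-free symmetric gradient are
$\C$-elliptic; see \cite{BDG}. The first two give $BV$ and $BD$. By Ornstein's
non-inequality \cite{O}, bounded $BD$ fields need not be in $BV$. For
$u\in BV^\A$ we always write
\[
\mu:=|\A u|,\qquad \theta(y,r):=\frac{\mu(B_r(y))}{r^{N-1}},\qquad
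\D(r):=\int_{\R^N\setminus J_u}\min\{1,\theta(y,r)\}\,d\mu(y).
\]

A Borel set $\Omega$ is \emph{admissible} (for $u$) if it has locally finite
perimeter or if $\Hn(J_u\cap\partial\Omega)=0$. A finite signed measure $\eta$
is \emph{admissible} if
\begin{equation}\label{dini}
\int_0^1m_\eta(t)^q\,\frac{dt}t<\infty,\qquad
m_\eta(t):=\sup_{|h|\le t,\ \|f\|_q\le1}
\Big\|\Delta_h\int f(\cdot+z)\,d\eta(z)\Big\|_q .
\end{equation}
Kernels in $W^{1,1}$ or $BV$ are admissible, since then $m_\eta(t)\le Ct$. By
the theorems of Plancherel and Riesz--Thorin, so is every measure whose Fourier
transform decays like a power, such as the surface measure of a sphere for
$N\ge2$.

Our first result is a criterion valid for every elliptic operator.

\begin{theorem}\label{th1}
Let $\A$ be elliptic, $q>1$ and $u\in BV^\A\cap B^{1/q}_{q,\infty}$. Consider
the conditions
\begin{gather}
\lim_{M\to\infty}\limsup_{\e\to0^+}\frac1{|\ln\e|}
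\iint_{\{\e<|x-y|<1,\ |u(x)-u(y)|>M\}}
\frac{|u(x)-u(y)|^q}{|x-y|^{N+1}}\,dy\,dx=0,\tag{T}\label{T}\\
\lim_{\e\to0^+}\frac1{|\ln\e|}\int_\e^1\D(r)\,\frac{dr}r=0.\tag{U}\label{U}
\end{gather}
If both hold, then \eqref{main} holds for all admissible $\eta$ and $\Omega$.
Conversely, if \eqref{main} holds for $\Omega=\R^N$ and one admissible $\eta$
with $\eta(\R^N)\ne0$, then \eqref{T} and \eqref{U} hold.
\end{theorem}

Condition \eqref{T} is void for bounded $u$. Condition \eqref{U} says that the
part of $\A u$ outside the jump set has zero $(N-1)$-dimensional density on
logarithmic average. The next theorem identifies the operators for which no
such condition has to be imposed.

\begin{theorem}\label{th2}
For $q>1$ and an arbitrary first order operator $\A$ as above, the following
are equivalent:
\begin{itemize}
\item[(a)] $\A$ is $\C$-elliptic.
\item[(b)] Formula \eqref{main} holds for all admissible $\eta$ and $\Omega$
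whenever $u\in BV^\A$ belongs to $BMO$, or to $B^{1/p}_{p,\infty}$ for some $p>q$.
\item[(c)] There is an admissible $\eta$ with $\eta(\R^N)\neq0$ such that
\eqref{main} holds with $\Omega=\R^N$ for all $u\in BV^\A\cap BMO$.
\end{itemize}
If (a) holds, then every $u\in BV^\A$ satisfies \eqref{U}. Moreover, for $u$ and
$\Omega$ as in (b) and every $e\in S^{N-1}$,
\begin{equation}\label{dir}
\lim_{t\to0^+}\frac1t\int_{\Omega\cap(\Omega-te)}|\Delta_{te}u|^q\,dx
=\int_{J_u\cap\Omega^1}|u^+-u^-|^q\,|\nu_u\cdot e|\,d\Hn .
\end{equation}
\end{theorem}

Theorem \ref{thHP}, and with it the formula of \cite{P}, is contained in the
case $\A=D$.

For $N\ge2$ the operator $(\Div,\curl)$ is elliptic but not $\C$-elliptic, so
\eqref{main} fails for some of its $BMO$ fields. For bounded fields, however,
we have the following.

\begin{theorem}\label{th3}
Let $N\ge2$ and $u\in L^1\cap L^\infty(\R^N,\R^N)$. Assume that $\Div u$ is a
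finite measure, and that either $\curl u=0$, or $N=2$ and $\curl u$ is a finite
measure. Then \eqref{U} holds with $\A=(\Div,\curl)$, and \eqref{main} and
\eqref{dir} hold for all $q>1$ and all admissible $\eta$ and $\Omega$.
\end{theorem}

As in \cite{P}, the formula yields an upper bound for singular perturbation
problems with a differential constraint. The limit field may now lie outside
$BV$.

\begin{theorem}\label{th4}
Let $\A$ be elliptic and let $u\in BV^\A\cap L^\infty$ satisfy \eqref{U}, as it
does under the hypotheses of Theorem \ref{th2}(a) or Theorem \ref{th3}. Let
$q>1$ and let $\Omega$ be admissible. Let $W(b,x)$ be a Borel function, locally
Lipschitz in $b$ uniformly in $x$, with $W(u(x),x)=0$ a.e.\ in $\Omega$. Suppose
$\mathcal Pu=0$ for a linear differential operator $\mathcal P$ with constant
coefficients (possibly $\mathcal P=0$). Then there are
$\psi_\e\in C^\infty\cap W^{1,1}\cap W^{1,\infty}$ with $\mathcal P\psi_\e=0$ and
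$\psi_\e\to u$ in $L^p$ for all $1\le p<\infty$, such that
\[
\lim_{\e\to0^+}\bigg(\frac{\|\psi_\e\|^q_{W^{1/q,q}(\Omega)}}{|\ln\e|}
+\frac1\e\int_\Omega W(\psi_\e,x)\,dx\bigg)
=\kappa_N\int_{J_u\cap\Omega^1}|u^+-u^-|^q\,d\Hn .
\]
\end{theorem}

Two questions are left open. We do not know whether \eqref{U} holds for bounded
$u$ and an arbitrary elliptic $\A$. Nor do we prove a lower bound matching
Theorem \ref{th4}.

The proof of Theorem \ref{th1} uses neither slicing nor the chain rule. It rests
on rewriting Lebesgue measure near the high density points of $\mu$ as an
average with respect to $\mu$, and then blowing up at $\mu$-almost every point.
To verify \eqref{U} we rely on rectifiability theorems due to others. For
Theorem \ref{th2} we use the structure theorem of Arroyo-Rabasa \cite{A}, which
builds on \cite{ADHR,AS}. For Theorem \ref{th3} we use theorems of Nazarov,
Treil, Tolsa and Volberg \cite{NTrV,NToV}. Section \ref{proofs} contains all
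the proofs, and the results we quote are stated in the Appendix.

\section{Proofs of the main results}\label{proofs}
Fix a real radial Schwartz function $\rho$ such that $\hat\rho$ has compact
support and equals $1$ near the origin. Put $P_ru:=r^{-N}\rho(\cdot/r)*u$, and
for a kernel $k$ put $k_{(r)}:=r^{1-N}k(\cdot/r)$. Since
$\nabla P_ru=r^{-1}\int\Delta_{-rz}u\otimes\nabla\rho(z)\,dz$, we have
\begin{equation}\label{low}
\|\nabla P_ru\|_q\le Cr^{1/q-1}[u]_q .
\end{equation}

\begin{lemma}\label{lemk}
Let $\A$ be elliptic. There is a matrix valued $k\in L^1(\R^N)$ such that for
all $u\in BV^\A$ and $r>0$
\begin{equation}\label{rep}
u-P_ru=k_{(r)}*\A u,\qquad\text{and hence}\qquad
\|u-P_ru\|_1\le Cr\mu(\R^N).
\end{equation}
If $u\in BV^\A\cap B^{1/p}_{p,\infty}$, then $u\in B^{1/q}_{q,\infty}$ for
$1<q<p$. If $u\in BV^\A\cap BMO$, then $u\in B^{1/q}_{q,\infty}$ for all $q>1$.
\end{lemma}

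\begin{proof}
The left inverse $\A[\xi]^\dagger:=(\A[\xi]^T\A[\xi])^{-1}\A[\xi]^T$ is smooth
and homogeneous of degree $-1$ on $\R^N\setminus\{0\}$. Define a Schwartz
function $g$ by $\hat g(\xi)=-i(\hat\rho(\xi/2)-\hat\rho(\xi))\A[\xi]^\dagger$.
The series $k:=\sum_{j\ge0}g_{(2^{-j})}$ converges in $L^1$, and
$\hat k=-i(1-\hat\rho)\A[\xi]^\dagger$. Taking Fourier transforms gives
\eqref{rep}.

Let $w_r:=P_ru-P_{2r}u$. By \eqref{rep}, $\|w_r\|_1\le Cr$. In the first case
$\|w_r\|_p\le Cr^{1/p}$, and in the second $\|w_r\|_\infty\le C$. H\"older's
inequality gives $\|w_r\|_q\le Cr^{1/q}$. Since $P_1u\in L^q$, the
Littlewood--Paley characterization of $B^{1/q}_{q,\infty}$ applies.
\end{proof}

Write $\A u=\lambda\mu$ with $\lambda$ Borel and $|\lambda|=1$. Let $L$ be the
set of $y\in\supp\mu$ such that
\begin{equation}\label{leb}
\frac1{\mu(B_s(y))}\int_{B_s(y)}|\lambda-\lambda(y)|\,d\mu\to0
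\qquad\text{as }s\to0^+.
\end{equation}
By the Besicovitch differentiation theorem $\mu(\R^N\setminus L)=0$. Set
$\mu_{y,r}(E):=r^{1-N}\mu(y+rE)$ and
$\osc(u,B):=|B|^{-2}\int_B\int_B|u(x)-u(x')|\,dx\,dx'$. For $\C$-elliptic
operators part (iii) of the next lemma is in \cite{AS}; we need it for all
elliptic ones.

\begin{lemma}\label{lemjump}
Let $\A$ be elliptic and $u\in BV^\A$. On $J_u$ put
$j:=|\A[\nu_u](u^+-u^-)|>0$.
\begin{itemize}
\item[(i)] If $y\in L$ and the quotient in \eqref{leb} is at most $1/2$ for all
$s\le2r$, then $\theta(y,r)\le C\osc(u,B_{2r}(y))$, with $C$ depending only on
$\A$.
\item[(ii)] If $y\in J_u\cap L$, then
$\mu_{y,r}\stackrel{*}{\rightharpoonup}j(y)\Hn\res\nu_u(y)^\perp$ as $r\to0^+$.
\item[(iii)] $J_u$ is countably $\Hn$-rectifiable with normal $\nu_u$, and
$\mu\res J_u=j\,\Hn\res J_u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\varphi\ge0$ be smooth, radial and nonincreasing about $y$, equal to
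$1$ on $B_r(y)$, supported in $B_{2r}(y)$, with $|\nabla\varphi|\le2/r$. Its
superlevel sets are balls centered at $y$, so
$\int\varphi|\lambda-\lambda(y)|\,d\mu\le\frac12\int\varphi\,d\mu$. If $c$ is
the mean of $u$ on $B_{2r}(y)$, we get
\[
\tfrac12\mu(B_r(y))\le\Big|\int\varphi\,d\A u\Big|
=\Big|\int\A[\nabla\varphi](u-c)\,dx\Big|\le Cr^{N-1}\osc(u,B_{2r}(y)).
\]

(ii) At any $y\in J_u$ the functions $u_{y,r}:=u(y+r\,\cdot)$ converge in
$L^1_{loc}$ to a step function. Hence, in the sense of distributions,
\begin{equation}\label{blow}
\A u_{y,r}\to\A[\nu_u(y)](u^+(y)-u^-(y))\,\Hn\res\nu_u(y)^\perp ,
\end{equation}
and $|\A u_{y,r}|=\mu_{y,r}$. If also $y\in L$, then by (i) the measures
$\mu_{y,r}$ are locally uniformly bounded. By \eqref{leb},
$\A u_{y,r}-\lambda(y)\mu_{y,r}\to0$ locally in total variation. So
$\lambda(y)\mu_{y,r}$ has the limit \eqref{blow}, and (ii) follows.

(iii) Let $S$ be the set of points of $J_u\cap L$ at which $J_u$ has
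$\mu$-density one. Then $\mu(J_u\setminus S)=0$, and $\mu\res S$ has the blow-up
(ii) at each point of $S$. By Theorem \ref{AFP}(ii), $S$ is rectifiable with
normal $\nu_u$ and $\mu\res S=j\Hn\res S$. By \eqref{blow} and lower
semicontinuity of the total variation, $\liminf_{r\to0}\theta(y,r)>0$ at every
$y\in J_u$. Thus $\Hn(J_u\setminus S)=0$ by Theorem \ref{AFP}(i).
\end{proof}

The following proposition is the main step. A lower bound of the type
\eqref{lower} was obtained in \cite{HP1}; the point here is \eqref{upper}. For
$M>0$ put $F_M(a):=\min\{|a|,M\}^q$.

\begin{proposition}\label{prop}
Let $\A$ be elliptic, $u\in BV^\A\cap B^{1/q}_{q,\infty}$, $\Omega$ admissible
and $M>0$. For $t>0$ and $e\in S^{N-1}$ set
\[
E(t,e):=\frac1t\int_{\Omega\cap(\Omega-te)}F_M(\Delta_{te}u)\,dx,\qquad
I(e):=\int_{J_u\cap\Omega^1}F_M(u^+-u^-)|\nu_u\cdot e|\,d\Hn .
\]
Then
\begin{equation}\label{lower}
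\liminf_{t\to0^+}E(t,e)\ge I(e).
\end{equation}
Moreover, for every $\gamma>0$ there are $C,R$, independent of $e$, such that
\begin{equation}\label{upper}
\limsup_{t\to0^+}\big(E(t,e)-C\D(2Rt)\big)\le I(e)+\gamma .
\end{equation}
\end{proposition}

\begin{proof}
For parameters $R\ge2$ and $\delta>0$ define
\[
g_t(x):=\chi_\Omega(x)\chi_\Omega(x+te)F_M(\Delta_{te}u(x)),\qquad
X_t:=\{x:\mu(B_{Rt}(x))>\delta t^{N-1}\}.
\]

\emph{Step 1: the complement of $X_t$.} We claim that $R$ and $\delta$ can be
chosen so that
\begin{equation}\label{off}
\frac1t\int_{\R^N\setminus X_t}g_t\,dx\le\gamma\qquad\text{for all $t$ and $e$.}
\end{equation}
Let $\ell>0$ and split $k_{(\ell)}=k'+k''$, with $k'$ bounded and supported in
$B_{R-1}(0)$. By \eqref{rep}, $u=u_1+u_2+u_3$, where
\[
u_1:=P_{\ell t}u,\qquad u_2:=k'_{(t)}*\A u,\qquad u_3:=k''_{(t)}*\A u .
\]
By \eqref{low}, $\|\Delta_{te}u_1\|_q^q\le C\ell^{1-q}t$. Also
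\[
\|\Delta_{te}u_2\|_1\le2t\|k'\|_1\mu(\R^N),\qquad
\|\Delta_{te}u_3\|_1\le2t\|k''\|_1\mu(\R^N),
\]
and $|\Delta_{te}u_2|\le2\delta\|k'\|_\infty$ outside $X_t$. Since
$F_M(a_1+a_2+a_3)\le3^{q-1}(|a_1|^q+|a_2|^q+M^{q-1}|a_3|)$, the left side of
\eqref{off} is at most
\[
C\Big(\ell^{1-q}+M^{q-1}\|k''\|_1+(\delta\|k'\|_\infty)^{q-1}\|k'\|_1\Big),
\]
where $C$ depends only on $u$, $q$ and $\rho$. Choose $\ell$ large, then $k'$
and $R$ so that $\|k''\|_1$ is small, and finally $\delta$ small. This proves
\eqref{off}.

\emph{Step 2: averaging with respect to $\mu$.} Now let $R\geq2$ and $\delta>0$
be arbitrary. For $x\in X_t$ we have
$1=\mu(B_{Rt}(x))^{-1}\int\chi_{B_{Rt}(y)}(x)\,d\mu(y)$. Fubini's theorem and the
substitution $x=y+tz$ give
\begin{equation}\label{avg}
\frac1t\int_{X_t}g_t\,dx=\int\Phi_t\,d\mu,\qquad
\Phi_t(y):=\int_{B_R(0)}g_t(y+tz)\,
\frac{\chi_{X_t}(y+tz)}{\mu_{y,t}(B_R(z))}\,dz .
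\end{equation}
The fraction is understood to be $0$ when its numerator is, and it never
exceeds $1/\delta$. So $0\le\Phi_t\le M^q|B_R|/\delta$. Furthermore
$\Phi_t(y)=0$ unless $\mu(B_{2Rt}(y))>\delta t^{N-1}$. Therefore
\begin{equation}\label{diffuse}
\int_{\R^N\setminus J_u}\Phi_t\,d\mu\le C(N,q,M,R,\delta)\,\D(2Rt).
\end{equation}

\emph{Step 3: blow-up at jump points.} For $\Hn$-a.e.\ $y\in J_u$ the function
$\chi_\Omega(y+t\,\cdot)$ converges in $L^1_{loc}$ to $1$, to $0$, or to the
characteristic function of a half-space bounded by $\nu^\perp$, where
$\nu=\nu_u(y)$. This is clear if $\Hn(J_u\cap\partial\Omega)=0$. Otherwise it
follows from Theorem \ref{AFP}(iii) and Lemma \ref{lemjump}(iii). Fix such a
point $y$ in $L$, and let
$\Sigma:=\{z:(z\cdot\nu)((z+e)\cdot\nu)<0\}$. For $z\in\Sigma$ the points $z$ and
$z+e$ lie on opposite sides of $\nu^\perp$. Hence, in all three cases,
\[
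g_t(y+t\,\cdot)\to\chi_{\Omega^1}(y)F_M(u^+(y)-u^-(y))\,\chi_\Sigma
\qquad\text{in }L^1(B_R(0)).
\]
Let $\beta(s):=\Hn(B_R(0)\cap\{z\cdot\nu=s\})$. By Lemma \ref{lemjump}(ii),
$\mu_{y,t}(B_R(z))\to j(y)\beta(z\cdot\nu)$ for every $z\in B_R(0)$. On $\Sigma$
we have $\beta(z\cdot\nu)\ge\beta(1)>0$, and integrating over the hyperplanes
$\{z\cdot\nu=s\}$ gives
\[
\int_{B_R(0)\cap\Sigma}\frac{dz}{\beta(z\cdot\nu)}=|\nu\cdot e| .
\]
Since the fraction in \eqref{avg} is bounded, we may replace $g_t(y+t\,\cdot)$
by its limit and use Fatou's lemma for bounded functions. We obtain
\begin{equation}\label{point}
\limsup_{t\to0^+}\Phi_t(y)\le
\chi_{\Omega^1}(y)\,F_M(u^+(y)-u^-(y))\,\frac{|\nu\cdot e|}{j(y)} .
\end{equation}
If $j(y)\beta(1)>\delta$, then $\chi_{X_t}(y+tz)\to1$ on $B_R(0)\cap\Sigma$, and
$\Phi_t(y)$ converges to the right side of \eqref{point}.

\emph{Step 4: conclusion.} Recall that $\mu\res J_u=j\Hn\res J_u$. Apply Fatou's
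lemma in \eqref{avg} on the set $\{y\in J_u:j(y)\beta(1)>\delta\}$ and let
$\delta\to0$. This gives \eqref{lower}. Next take $R,\delta$ from Step 1. Since
$\Phi_t$ is bounded and $\mu$ is finite, \eqref{point} gives
$\limsup_{t\to0}\int_{J_u}\Phi_t\,d\mu\le I(e)$. Together with \eqref{off},
\eqref{avg} and \eqref{diffuse} this is \eqref{upper}.
\end{proof}

It remains to remove the mollifier. For $\eta\in W^{1,1}$ a comparison of the
following kind is in \cite{HP2}. Put
\[
G_\e(u,\Omega):=\iint_{\{x,y\in\Omega,\ \e<|x-y|<1\}}
\frac{|u(x)-u(y)|^q}{|x-y|^{N+1}}\,dy\,dx\le C[u]_q^q\,|\ln\e| .
\]

\begin{lemma}\label{lemeta}
If $u\in B^{1/q}_{q,\infty}$, $\eta$ is admissible and $\Omega$ is a Borel set,
then
\[
\|u_\e\|^q_{W^{1/q,q}(\Omega)}=|\eta(\R^N)|^qG_\e(u,\Omega)+o(|\ln\e|)
\qquad\text{as }\e\to0^+.
\]
\end{lemma}

\begin{proof}
Let $Y(s,s')^q:=\int_{s<|h|<s'}\|\Delta_hu_\e\|_q^q\,|h|^{-N-1}dh$. Since
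$\|u_\e\|_q\le C$ and $[u_\e]_q\le C$, both $Y(1,\infty)$ and $Y(\e,2\e)$ are
bounded uniformly in $\e$. Next, $\Delta_h^2u_\e=\Delta_h(\Delta_hu)_\e$, so by
scaling
\[
\|\Delta_h^2u_\e\|_q\le Cm_\eta(|h|/\e)\,[u]_q\,|h|^{1/q}.
\]
We use Marchaud's identity $2\Delta_h=\Delta_{2h}-\Delta_h^2$ and Minkowski's
inequality. For $0<s<\e$ they give
\[
2Y(s,\e)\le2^{1/q}\big(Y(s,\e)+Y(\e,2\e)\big)
+C[u]_q\Big(\int_0^1m_\eta(t)^q\,\frac{dt}t\Big)^{1/q}.
\]
As $2^{1/q}<2$ and $Y(s,\e)<\infty$, it follows that $Y(0,\e)\le C$. Thus
$\|u_\e\|^q_{W^{1/q,q}(\Omega)}=G_\e(u_\e,\Omega)+O(1)$.

Let $a:=\eta(\R^N)$ and $\omega(s):=\int\min\{1,s|z|\}^{1/q}d|\eta|(z)$. Then
$\omega(s)\to0$ as $s\to0$, and
\[
\|\Delta_h(u_\e-au)\|_q\le\int\|\Delta_h\Delta_{\e z}u\|_q\,d|\eta|(z)
\le2[u]_q|h|^{1/q}\,\omega(\e/|h|).
\]
Hence $G_\e(u_\e-au,\Omega)\le C\int_\e^1\omega(s)^q\,ds/s=o(|\ln\e|)$. Since
$G_\e(\cdot,\Omega)^{1/q}$ is a seminorm, the lemma follows.
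\end{proof}

\begin{remark}
The exponent in \eqref{dini} cannot be increased in general. Let $N=1$, $q=2$,
and let $\eta\in L^1$ be given, via P\'olya's criterion, by
$\hat\eta(\xi)=(\ln(2+|\xi|))^{-\alpha}$. Then $m_\eta(t)\asymp|\ln t|^{-\alpha}$
near $0$, so $\eta$ is admissible exactly when $\alpha>1/2$. For
$\alpha\le1/2$ and $u=\chi_{(0,1)}$, Plancherel's theorem shows that
$\|u_\e\|_{W^{1/2,2}(\R)}=\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $G^M_\e$ be defined like $G_\e$, with $F_M(u(x)-u(y))$ in the numerator. Put
\[
\mathcal J(\Omega):=\kappa_N\int_{J_u\cap\Omega^1}|u^+-u^-|^q\,d\Hn,\qquad
\mathcal J^M(\Omega):=\kappa_N\int_{J_u\cap\Omega^1}F_M(u^+-u^-)\,d\Hn .
\]
In the notation of Proposition \ref{prop},
\[
G_\e^M(u,\Omega)=\int_\e^1\int_{S^{N-1}}E(t,e)\,d\Hn(e)\,\frac{dt}t,\qquad
\int_{S^{N-1}}I\,d\Hn=\mathcal J^M(\Omega),
\]
and $0\le E\le[u]_q^q$. For admissible $\Omega$, \eqref{lower} and Fatou's lemma
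give
\begin{equation}\label{liminf}
\liminf_{\e\to0^+}\frac{G^M_\e(u,\Omega)}{|\ln\e|}\ge\mathcal J^M(\Omega),
\qquad\text{hence}\qquad
\mathcal J(\Omega)\le\liminf_{\e\to0^+}\frac{G_\e(u,\Omega)}{|\ln\e|}<\infty .
\end{equation}

\emph{Sufficiency.} Since $\D$ is bounded, \eqref{U} gives
$\int_\e^1\D(2Rt)\,dt/t=o(|\ln\e|)$ for each $R$. Integrate \eqref{upper} in
$e$, average in $t$, and let $\gamma\to0$. With \eqref{liminf} this shows that
$G^M_\e(u,\Omega)/|\ln\e|\to\mathcal J^M(\Omega)$. The difference $G_\e-G_\e^M$
lies between $0$ and the double integral in \eqref{T}. Letting $M\to\infty$ we
get $G_\e(u,\Omega)/|\ln\e|\to\mathcal J(\Omega)$, and Lemma \ref{lemeta} gives
\eqref{main}.

\emph{Necessity of \eqref{T}.} By Lemma \ref{lemeta} the hypothesis means that
\begin{equation}\label{hyp}
G_\e(u,\R^N)/|\ln\e|\to\mathcal J(\R^N).
\end{equation}
By \eqref{liminf}, the upper limit of $(G_\e-G^M_\e)(u,\R^N)/|\ln\e|$ is at most
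$\mathcal J(\R^N)-\mathcal J^M(\R^N)$, which tends to $0$ as $M\to\infty$. Since
$(1-2^{-q})|a|^q\le|a|^q-F_M(a)$ for $|a|>2M$, condition \eqref{T} follows.

\emph{Necessity of \eqref{U}.} Let $K\subset L\setminus J_u$ be a compact set on
which the convergence \eqref{leb} is uniform, and let $\Gamma\subset J_u$ be
compact. Choose disjoint open sets $O\supset K$ and $O'\supset\Gamma$, with $O'$
a finite union of balls. We have
$G_\e(u,O)\le G_\e(u,\R^N)-G_\e(u,O')$, so \eqref{hyp} and \eqref{liminf} give
\begin{equation}\label{small}
\limsup_{\e\to0^+}\frac{G_\e(u,O)}{|\ln\e|}
\le\kappa_N\int_{J_u\setminus\Gamma}|u^+-u^-|^q\,d\Hn .
\end{equation}
For small $r$ let $\{y_i\}$ be a maximal $r$-separated subset of $K$. The balls
$B_r(y_i)$ cover $K$, while the balls $B_{4r}(y_i)$ lie in $O$ and have bounded
overlap. By Lemma \ref{lemjump}(i) and Jensen's inequality,
\begin{align*}
\int_K\theta(y,r)^{q-1}d\mu(y)&\le Cr^{N-1}\sum_i\theta(y_i,2r)^q
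\le Cr^{N-1}\sum_i\osc(u,B_{4r}(y_i))^q\\
&\le\frac C{r^{N+1}}\iint_{\{x,x'\in O,\ |x-x'|<8r\}}|u(x)-u(x')|^q\,dx\,dx' ,
\end{align*}
with $C$ depending only on $\A$ and $q$. Integrate against $dr/r$ from $\e$ to a
small fixed radius. The pairs with $|x-x'|\le\e$ contribute at most $C[u]_q^q$,
so
\[
\int_\e^1\int_K\theta(y,r)^{q-1}d\mu(y)\,\frac{dr}r\le CG_\e(u,O)+O(1).
\]
The right side of \eqref{small} can be made arbitrarily small by the choice of
$\Gamma$. So the left side of the last inequality is $o(|\ln\e|)$. For every
$\gamma>0$ we have $\min\{1,\theta\}\le\gamma+\gamma^{1-q}\theta^{q-1}$. Thus the
upper limit in \eqref{U} is at most
$\gamma\mu(\R^N)+\mu(\R^N\setminus(J_u\cup K))$. By Egorov's theorem this is as
small as we please.
\end{proof}

Let $\Theta_u:=\{y:\limsup_{r\to0^+}\theta(y,r)>0\}$.

\begin{corollary}\label{cor}
Let $\A$ be elliptic and let $u\in BV^\A$ satisfy $\mu(\Theta_u\setminus J_u)=0$.
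Then \eqref{U} holds. If moreover $u\in BMO$, or $u\in B^{1/p}_{p,\infty}$ for
some $p>q$, then \eqref{main} and \eqref{dir} hold for all admissible $\eta$ and
$\Omega$.
\end{corollary}

\begin{proof}
By dominated convergence $\D(r)\to0$, which gives \eqref{U}. By Lemma
\ref{lemk}, in both cases $u\in B^{1/q}_{q,\infty}\cap B^{1/p}_{p,\infty}$ for
some $p>q$. Hence
\[
\int_{\{|\Delta_hu|>M\}}|\Delta_hu|^q\,dx\le M^{q-p}[u]_p^p\,|h| .
\]
This implies \eqref{T}, and so \eqref{main}. Proposition \ref{prop} gives
$E(t,e)\to I(e)$, and the same bound lets us send $M\to\infty$ to get
\eqref{dir}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{(a) implies (b) and the final assertions.} By Corollary \ref{cor} it
suffices to know that $\mu(\Theta_u\setminus J_u)=0$. For $N=1$ this is clear.
For $N\geq2$ it is \cite[Corollary 3.5]{A}. We include a short derivation from
\cite{ADHR,AS}, along the lines of \cite{A}.

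Fix $w\in\R^m\setminus\{0\}$. The complex matrices $v\otimes\zeta$ with
$\A[\zeta]v=w$ form an affine algebraic set. It is bounded, because
$\C$-ellipticity gives $|\zeta||v|\le C|w|$, and hence it is finite. So $w$ lies
in the range of $\A[\xi]$ for only finitely many real directions $\xi$, and some
hyperplane through the origin avoids them all. The measure $\A u$ is annihilated
by the homogeneous operator with symbol
\[
\mathcal B[\xi]:=\det(\A[\xi]^T\A[\xi])\,\big(I-\A[\xi]\A[\xi]^\dagger\big),
\]
and for $\xi\ne0$ the kernel of $\mathcal B[\xi]$ is the range of $\A[\xi]$. By
Theorem \ref{ADHR}, $\mu\res\Theta_u$ is absolutely continuous with respect to
$\Hn\res S$ for a rectifiable set $S$. By Theorem \ref{AS}, $u$ has one-sided
approximate limits at $\mu$-a.e.\ $y\in\Theta_u\cap L$. They cannot coincide,
since Lemma \ref{lemjump}(i) would then give $\theta(y,r)\to0$. So $y\in J_u$.

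Clearly (b) implies (c). Now assume that (a) fails and fix an admissible $\eta$
with $\eta(\R^N)\neq0$. We construct $u\in BV^\A\cap BMO$ violating
\eqref{main} on $\R^N$. Let $\varphi\in C_c^\infty(\R^N)$ equal $1$ on $B_1(0)$.

\emph{Case 1: $\A$ is not elliptic.} Take real unit vectors $\xi,c$ with
$\A[\xi]c=0$. Put $g(s):=\sin\ln|s|$ and $u(x):=\varphi(x)g(\xi\cdot x)c$. Then
$u$ is bounded and $\A u=g(\xi\cdot x)\A[\nabla\varphi]c\in L^1$. Also
$J_u=\emptyset$, because at a point $y\in\xi^\perp$ the blow-ups of $u$ tend to
$0$ if $\varphi(y)=0$ and have no limit otherwise. By scaling,
$\int_\R|g(s+t)-g(s)|^qds$ equals $|t|$ times a positive continuous periodic
function of $\ln|t|$. Moreover $|g'(s)|\le1/|s|$. Therefore
$u\in B^{1/q}_{q,\infty}$, and $\|\Delta_hu\|_q^q\ge c_0|h\cdot\xi|-C|h|^q$ for
small $h$, with $c_0>0$. By Lemma \ref{lemeta} the quotient in \eqref{main} has a
positive lower limit, whereas the right side vanishes.

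\emph{Case 2: $\A$ is elliptic but not $\C$-elliptic.} We use the copy of the
Cauchy--Riemann system contained in $\A$, as is done for traces in \cite{BDG}.
Take nonzero $\zeta\in\C^N$ and $c\in\C^d$ with $\A[\zeta]c=0$. By ellipticity
$\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$ are linearly independent,
and $\A[\bar\zeta]c=2\A[\operatorname{Re}\zeta]c\ne0$. Replacing $c$ by $ic$ if
necessary, we may assume $w:=\operatorname{Re}(\A[\bar\zeta]c)\ne0$.

Let $\sigma$ be the natural probability measure on Garnett's four-corner Cantor
set \cite{G} in $[0,1]^2\subset\C$. Its $n$-th generation consists of $4^n$
squares of side $4^{-n}$ at mutual distances at least $2\cdot4^{-n}$. We have
$\sigma(B_r(z))\asymp r$ for $z\in\supp\sigma$ and $r\le1$. The function
$f:=(\pi z)^{-1}*\sigma$ satisfies $\partial_{\bar z}f=\sigma$, and it belongs to
$BMO(\C)$. Indeed, on a disc $B$ of radius $r$ and center $z_0$, the measure
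$\sigma\res2B$ contributes at most $C\sigma(2B)/r\le C$ to the mean of $|f|$. The
rest contributes at most $C\int_{\C\setminus2B}r|z-z_0|^{-2}d\sigma\le C$ to the
oscillation.

Put $V(x):=\operatorname{Re}(f(\zeta\cdot x)c)$ and $u:=\varphi V$. By the chain
rule $\A V=w\tilde\sigma$, where in suitable linear coordinates $\tilde\sigma$ is
a positive multiple of $\sigma\otimes\mathcal L^{N-2}$. Functions in
$C_c^\infty$ are multipliers of $BMO$. Hence $u\in BV^\A\cap BMO$, and
$u\in B^{1/q}_{q,\infty}$ by Lemma \ref{lemk}.

In $B_1(0)$ we have $\mu=|w|\tilde\sigma$, and $\mu(B_1(0))>0$. Let
$y\in B_1(0)\cap\supp\tilde\sigma$. Then $\liminf_{r\to0}\theta(y,r)>0$. On the
other hand, any weak limit of $\mu_{y,4^{-n}}$ vanishes on the open set
$\{z:\sqrt2<|\zeta\cdot z|<2\}$, which meets every hyperplane through the origin.
By Lemma \ref{lemjump}(ii), $y\notin J_u\cap L$. Fatou's lemma now gives
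$\liminf_{r\to0}\D(r)>0$. So \eqref{U} fails, and by Theorem \ref{th1} so does
\eqref{main}.
\end{proof}

\begin{remark}
Condition \eqref{T} is needed even in $BV$, so $p=q$ cannot be allowed in
Theorem \ref{thHP} or \ref{th2}. For $N\ge2$ and $\varphi$ as above, the function
$u=\varphi(x)|x|^{-(N-1)/q}$ lies in $W^{1,1}\cap B^{1/q}_{q,\infty}$ and has no
jumps. By homogeneity, $\|\Delta_hu\|_q^q/|h|$ has a positive limit as $h\to0$.
\end{remark}

For Theorem \ref{th3} we need one-sided limits without $\C$-ellipticity.

\begin{lemma}\label{lemtrace}
Let $\A$ be elliptic, $u\in BV^\A\cap L^\infty$, and let $\Gamma$ be an entire
$C^1$ graph in $\R^N$. Then $\mu(\Gamma\cap\Theta_u\setminus J_u)=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of one side of $\Gamma$, and let
$v:=\chi u$. If $\chi_n$ are mollifications of $\chi$, then
$\A(\chi_nu)=\chi_n\A u+\A[\nabla\chi_n]u$ is locally bounded in total variation.
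So $\A v$ is a Radon measure. Differentiate it with respect to $\Hn\res\Gamma$.
For $\Hn$-a.e.\ $y\in\Gamma$ we find $w\in\R^m$ such that the functions
$v_{y,r}:=v(y+r\,\cdot)$ satisfy
$\A v_{y,r}\stackrel{*}{\rightharpoonup}w\,\Hn\res\nu^\perp$, with locally
bounded masses. Here $\nu$ is the normal at $y$ pointing into $\{\chi=1\}$.

Applying \eqref{rep} to cut-offs of $v_{y,r}$ shows that this family is
precompact in $L^1_{loc}$. Every limit $V$ as $r\to0$ satisfies
\[
V\in L^\infty,\qquad \A V=w\,\Hn\res\nu^\perp,\qquad
V=0\ \text{ on }\{z\cdot\nu<0\}.
\]
This problem has at most one solution. Indeed, by ellipticity the Fourier
transform of the difference of two solutions is supported at the origin, so the
difference is a polynomial vanishing on a half-space. Thus $v_{y,r}$ converges,
and its limit $V$ is invariant under translations in $\nu^\perp$. Then
$\A[\nu]\partial_\nu V=0$ on $\{z\cdot\nu>0\}$, so $V$ is constant there.

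The same holds for the other side, so $u$ has one-sided approximate limits
$\Hn$-a.e.\ on $\Gamma$. By Lemma \ref{lemjump}(i), $\limsup_{r\to0}\theta\le
C\|u\|_\infty$ on $L$, so $\mu\ll\Hn$ by Theorem \ref{AFP}(i). By Lemma
\ref{lemjump}(i) again, the two limits differ at each point of $\Theta_u\cap L$
where they exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\A=(\Div,\curl)$, with $\curl u=(\partial_iu_l-\partial_lu_i)_{i<l}$. By
Corollary \ref{cor} it suffices to prove $\mu(\Theta_u\setminus J_u)=0$.

If $\curl u=0$, put $\tau:=\Div u$. Then $u_i=c_N(x_i|x|^{-N})*\tau$ for each
$i$. If $N=2$, put $\tau:=\Div u+i(\partial_2u_1-\partial_1u_2)$. Then
$u_1-iu_2=(2\pi z)^{-1}*\tau$. In both cases $\tau=b\mu$ with $|b|=1$. Let $K$ be
any of these scalar kernels. It is odd, homogeneous of degree $1-N$ and harmonic
off the origin, and $K*\tau$ is bounded.

Let $\psi\in C_c^\infty(B_1(0))$ be radial with integral one, and let
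$\psi^r:=r^{-N}\psi(\cdot/r)$. Then $\psi^r*K=K$ for $|x|>r$, and
$|\psi^r*K|\le Cr^{1-N}$. Comparing the truncated integral of $K$ with
$\psi^r*K*\tau$, and using the notation of Theorem \ref{Tb}, we get
\begin{equation}\label{max}
K_*\tau(y)\le C\|u\|_\infty+C\sup_{r>0}\theta(y,r).
\end{equation}
By Lemma \ref{lemjump}(i), the right side is finite for every $y\in L$.

\emph{Claim.} Every Borel set $E\subset L$ with $\mu(E)>0$ contains a Borel set
$G$ with $\mu(G)>0$ such that $K$ is bounded on $L^2(\mu\res G)$.

By the differentiation theorem there are $y_0\in E$ and a closed ball $F$
centered at $y_0$ with $\mu(F)>0$, $\mu(\partial F)=0$ and
\[
\mu(F\setminus E)\le\tfrac18\mu(F),\qquad
\int_F|b-b(y_0)|\,d\mu\le\tfrac18\mu(F).
\]
Let $\sigma:=\mu\res F$. By \eqref{max}, $K_*(b\sigma)$ is finite at every point
of $L$ interior to $F$. So there are $\Lambda<\infty$ and a compact set
$E'\subset E\cap F$ with $\sigma(F\setminus E')\le\frac14\sigma(F)$, on which
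$K_*(b\sigma)\le\Lambda$ and $\sup_r\theta(\cdot,r)\le\Lambda$. Put
$H:=\R^N\setminus E'$. A ball of radius $r$ that meets $E'$ has $\sigma$-measure
at most $\Lambda(2r)^{N-1}$. If a dyadic cube $Q$ satisfies
$|\int_Qb\,d\sigma|<\frac12\sigma(Q)$, then
$\int_Q|b-b(y_0)|\,d\sigma>\frac12\sigma(Q)$. By the dyadic maximal inequality,
the union of such cubes in any grid has $\sigma$-measure at most
$\frac14\sigma(F)$. Theorem \ref{Tb} therefore applies and proves the claim.

Suppose $\mu(\Theta_u\setminus J_u)>0$. Choose
$E\subset L\cap\Theta_u\setminus J_u$ with $\mu(E)>0$ on which
$\limsup_{r\to0}\theta$ lies between two positive constants. By Theorem
\ref{AFP}(i), the measures $\mu\res E$ and $\Hn\res E$ are comparable. Apply the
claim to each of the kernels in turn, passing to a subset each time. We obtain
$G\subset E$ with $0<\Hn(G)<\infty$ such that the Riesz kernel $x/|x|^N$ is
bounded on $L^2(\Hn\res G)$. In the planar case we use here that the real and
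imaginary parts of $1/z$ are, up to sign, the components of this kernel. By
Theorem \ref{Riesz}, $G$ is rectifiable. So $\mu(G\cap\Gamma)>0$ for some entire
$C^1$ graph $\Gamma$, contradicting Lemma \ref{lemtrace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Put $r:=\e/|\ln\e|$ and $\psi_\e:=P_ru$. These functions have the required
regularity, are uniformly bounded, satisfy $\mathcal P\psi_\e=0$ and converge to
$u$ in $L^p$. By \eqref{rep},
\[
\frac1\e\int_\Omega|W(\psi_\e,x)|\,dx\le\frac C\e\|\psi_\e-u\|_1
\le\frac C{|\ln\e|}\to0 .
\]
By Lemma \ref{lemk}, $u\in B^{1/q}_{q,\infty}$, and \eqref{T} holds because $u$ is
bounded. The kernel $\rho$ is even and admissible with integral one, and
$|\ln r|/|\ln\e|\to1$. Theorem \ref{th1} gives the limit of the first term.
\end{proof}

\section{Appendix: Known results used in the proofs}
A point $y$ belongs to the \emph{jump set} $J_u$ of $u\in L^1_{loc}$ if, as
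$r\to0^+$, the function $u(y+r\,\cdot)$ converges in $L^1_{loc}$ to a function
equal to a constant $u^\pm(y)$ on $\{\pm z\cdot\nu_u(y)>0\}$, where
$\nu_u(y)\in S^{N-1}$ and $u^+(y)\ne u^-(y)$. If equality of the two constants is
allowed, we speak of \emph{one-sided approximate limits}. The set $J_u$ is Borel.
\emph{Rectifiable} means covered, up to an $\Hn$-null set, by countably many
$C^1$ graphs.

\begin{theorem}[{\cite[Theorems 2.56, 2.83, 3.59 and 3.61]{AFP}}]\label{AFP}
Let $\sigma$ be a positive Radon measure on $\R^N$ and let $S$ be a Borel set.
\begin{itemize}
\item[(i)] If $\limsup_{r\to0}r^{1-N}\sigma(B_r(y))\ge a$ on $S$, then
$\sigma\ge c_Na\,\Hn\res S$. If this upper limit is at most $a$ on $S$, then
$\sigma\res S\le C_Na\,\Hn\res S$.
\item[(ii)] Suppose $\sigma$ is concentrated on $S$ and
$\sigma_{y,r}\stackrel{*}{\rightharpoonup}j(y)\Hn\res\pi(y)$ for each $y\in S$,
with $j(y)>0$ and $\pi(y)$ a hyperplane. Then $S$ is rectifiable with approximate
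tangent plane $\pi$, and $\sigma=j\Hn\res S$.
\item[(iii)] If $\Omega$ has locally finite perimeter, then $\Hn$-a.e.\ point
has density $0$ or $1$ for $\Omega$ or lies on the reduced boundary. The reduced
boundary is rectifiable, and at its points $\Omega$ blows up to a half-space
bounded by the approximate tangent plane.
\end{itemize}
\end{theorem}
The approximate tangent planes of two rectifiable sets agree $\Hn$-a.e.\ on their
intersection; see \cite[Section 2.11]{AFP}.

\begin{theorem}[{\cite[Theorem 1.5]{ADHR}}]\label{ADHR}
Let $\tau$ be an $\R^m$-valued Radon measure annihilated by a homogeneous
constant coefficient operator with symbol $\mathcal B[\xi]$. Suppose that for
each $w\in\R^m\setminus\{0\}$ there is a hyperplane $\pi\ni0$ with
$\mathcal B[\xi]w\ne0$ for all $\xi\in\pi\setminus\{0\}$. Then the restriction
of $|\tau|$ to the set where its upper $(N-1)$-density is positive has the form
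$f\,\Hn\res S$, with $S$ rectifiable.
\end{theorem}

\begin{theorem}[{\cite[Section 2.2]{AS}}]\label{AS}
If $\A$ is $\C$-elliptic, $u\in BV^\A$ and $S$ is rectifiable, then $u$ has
one-sided approximate limits at $\Hn$-a.e.\ point of $S$.
\end{theorem}

Let $K:\R^N\setminus\{0\}\to\C$ be smooth, odd and homogeneous of degree $1-N$.
For a finite complex measure $\tau$ put
$K^r\tau(y):=\int_{|x-y|>r}K(y-x)\,d\tau(x)$ and $K_*\tau:=\sup_{r>0}|K^r\tau|$.
We say that $K$ is \emph{bounded on $L^2(\sigma)$} if the operators
$f\mapsto K^r(f\sigma)$ are bounded there uniformly in $r$. The next statement is
a special case of the big pieces $Tb$ theorem of Nazarov, Treil and Volberg
\cite{NTrV}. See \cite[Theorem 5.1]{To} for the Cauchy kernel, and
\cite[Section 4.1]{MMT} for its use with general antisymmetric kernels in $\R^N$.

\begin{theorem}\label{Tb}
Let $\sigma\neq0$ be a finite positive measure with compact support,
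$b\in L^\infty(\sigma,\C)$, $H\subset\R^N$ open and $c_0>0$. Assume that:
\begin{itemize}
\item[(i)] every ball $B$ of radius $r$ with $\sigma(B)>c_0r^{N-1}$ is contained
in $H$;
\item[(ii)] $K_*(b\sigma)$ is bounded on $\R^N\setminus H$;
\item[(iii)] for every translate of the dyadic grid, the union $Z$ of the cubes
$Q$ with $|\int_Qb\,d\sigma|<\frac12\sigma(Q)$ satisfies
$\sigma(H\cup Z)\le\frac12\sigma(\R^N)$.
\end{itemize}
Then $K$ is bounded on $L^2(\sigma\res G)$ for some Borel set
$G\subset\R^N\setminus H$ with $\sigma(G)>0$.
\end{theorem}

\begin{theorem}[\cite{NToV}; David and L\'eger \cite{L} for $N=2$]\label{Riesz}
Let $N\ge2$ and $\Hn(G)<\infty$. If all components of $x/|x|^N$ are bounded on
$L^2(\Hn\res G)$, then $G$ is rectifiable.
\end{theorem}

\end{document}
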